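\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{topsep=.3em,itemsep=.15em,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\boldsymbol\Lambda}
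\newcommand{\bv}{\mathbf v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rep}{\rightsquigarrow}
\newcommand{\toP}{\xrightarrow{\Pp}}
\newcommand{\oP}{o_{\Pp}(1)}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\IterLP}{\textnormal{\textsc{Iterated-LP}}}

\title{A Cavity Proof of State Evolution and Universality\\ for Iterated Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary perceptron asks for a vertex of the cube that lies in an intersection of random halfspaces. One way to look for it is to solve a sequence of linear programs on the same matrix, freezing each coordinate that reaches $\pm1$. Zhang and Li recently proved that a deterministic recursion describes any fixed number of rounds for Gaussian matrices, and that the description extends to subgaussian matrices.

We give one short, self-contained proof of both results, assuming only a finite fourth moment. We replace the matrix by a limiting operator between two Gaussian $L^2$ spaces, where the recursion follows from the equality case of the Cauchy--Schwarz inequality. The limiting solution supplies an approximately optimal primal--dual pair in finite dimension. To show that the exact optimal vertex is close to it, we add one independent constraint. If the two primal points differed, the new constraint would, with positive probability, be slack at the vertex while carrying a positive multiplier.
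\end{abstract}

\section{Introduction}

\subsection{The binary perceptron}

Let $A\in\R^{M\times N}$ have entries $A_{ij}=\xi_{ij}/\sqrt N$, where the $\xi_{ij}$ are independent copies of a variable $\xi$ with mean zero and variance one, and let $M/N\to\alpha\in(0,\infty)$. The binary perceptron with margin $\kappa$ is the problem of finding $\sigma\in\{\pm1\}^N$ with $A\sigma\ge\kappa$ in every row. Efficient algorithms are known to succeed only at densities $\alpha$ well below the capacity predicted in~\cite{KM}, which makes it useful to know exactly what natural algorithms do. We refer to~\cite{ZL} for a survey.

\subsection{Linear programming on a reused matrix}

Li, Schramm, and Zhou~\cite{LSZ} analyzed one linear programming relaxation with a random objective. Zhang and Li~\cite{ZL} determined the effect of repeating it. The difficulty is that every round uses the same matrix, and that an optimal vertex is a discontinuous function of this matrix.

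Their proof, the only one we know of, has two parts. For Gaussian entries, it computes the conditional law of $A$ given the earlier vertices by the coarea formula. It then couples this law to a Gaussian one through determinant moments and a transportation inequality, and localizes the next vertex by Gaussian min--max comparison and quantitative value gaps. For subgaussian entries, it builds a second path of smoothed quadratic programs and passes through three comparisons, one of which is a Lindeberg replacement. Our proof differs in three respects.

\paragraph{1.~One argument for all entry laws.}
We do not treat the Gaussian case first. Gaussian variables arise only from the central limit theorem, so universality needs no separate proof.

\paragraph{2.~No conditioning and no value gaps.}
We never condition on an optimizer, regularize a program, or show that all near-optimizers are close to each other. We locate the exact vertex using the fact that it does not move when we add a constraint that it already satisfies.

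\paragraph{3.~A weaker hypothesis.}
A finite fourth moment suffices. Besides textbook facts, we use only the four classical results listed in Section~\ref{sec:prelim}. We use no result of~\cite{ZL} or~\cite{LSZ}, and no state-evolution theorem.

\subsection{The \IterLP\ algorithm}

Fix $K$ and margins $\kappa_1>\dots>\kappa_K$. Let $v_1,\dots,v_K$ be independent $N(0,I_N)$ vectors, independent of $A$. Start from $x^{(0)}=0$ and $B_0=\varnothing$. In round $t$, let
\[
\cK_t^N=\{x\in[-1,1]^N:\ x_j=x_j^{(t-1)}\text{ for }j\in B_{t-1}\},
\]
and let $x^{(t)}$ maximize $v_t^\top x$ over $x\in\cK_t^N$ subject to $Ax\ge\kappa_t$. Set $B_t=\{j:|x^{(t)}_j|=1\}$, $F_t=[N]\setminus B_t$, and $u^{(t)}=Ax^{(t)}$.

The vector $v_t$ has a density and is independent of the feasible polytope. Hence the maximizer is almost surely a unique vertex whenever this polytope is nonempty. If it is empty, we set $x^{(t)}=x^{(t-1)}$.

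\subsection{Main results}

As in~\cite{LSZ,ZL}, we assume the first-round feasibility condition
\begin{equation}\label{eq:feas}
\alpha<\sup_{0<\rho\le1}\frac{\varphi_1(\rho)^2}{\E(\kappa_1-\rho G)_+^2},
\qquad
\varphi_1(\rho)=\sup\{\E[GY]:|Y|\le1,\ \E Y^2=\rho^2\},
\end{equation}
where $G\sim N(0,1)$ and $Y$ may use extra randomness. The recursion of~\cite{ZL}, recalled in Section~\ref{sec:recursion}, produces free fractions $q_t$, values $\psi_t$, and laws $\mu_t^{\rm col}$, $\mu_t^{\rm row}$ on $\R^t$. None of these depends on the law of $\xi$.

\begin{theorem}[State evolution and universality]\label{thm:main}
Assume $\E\xi^4<\infty$ and~\eqref{eq:feas}. Then the recursion is well defined. With high probability, all $K$ linear programs are feasible, and for $1\le t\le K$,
\begin{gather*}
W_2\Bigl(\frac1N\sum_{j}\delta_{(x_j^{(1)},\dots,x_j^{(t)})},\,\mu_t^{\rm col}\Bigr)\toP0,
\qquad
W_2\Bigl(\frac1M\sum_{i}\delta_{(u_i^{(1)},\dots,u_i^{(t)})},\,\mu_t^{\rm row}\Bigr)\toP0,\\
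\frac{|B_t|}{N}\toP1-q_t,
\qquad
\frac{v_t^\top x^{(t)}}N\toP\psi_t.
\end{gather*}
\end{theorem}

This contains Theorems~1.1 and~1.2 of~\cite{ZL}. Their Theorem~1.3, on finding a sign vector, is deduced from those two by a rounding step, which we do not revisit. For Gaussian matrices, \cite{ZL} also identifies the empirical law of the exact dual multipliers. That law is not part of their main theorems, and we make no claim about it.

\subsection{Further related work}

\paragraph{Ideas from the original proof.}
The recursion and its order parameters are due to Zhang and Li. We also reuse four ideas from~\cite{ZL}: the identity $q_t=\alpha\Pp(U_t=\kappa_t)$ from Gaussian integration by parts, the count of tight constraints at a vertex, the linear independence of the iterates on the frozen set, and the bound on the multipliers from the previous optimizer and a low-$\ell_1$ estimate. Our Lemma~\ref{lem:coercive} is a version of that estimate with a shorter proof. A related feasibility correction appears in~\cite{AVZ}.

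\paragraph{Message passing and the cavity method.}
The self-avoiding iteration of Section~\ref{sec:fields} is due to Chen and Tang~\cite{CT}. For symmetric Gaussian matrices, they proved its law of large numbers and its equivalence with approximate message passing~\cite{Bol}. Lemmas~\ref{lem:influence}--\ref{lem:onsager} are rectangular, non-Gaussian versions of their results; see also~\cite{BHX}. Universality of message passing is known~\cite{BLM,CL,DK}, and we include a proof because we need the cavity form of the iterates. Using message passing to build approximate optimality certificates goes back to~\cite{BM,BLM}.

\paragraph{Hilbert space formulations.}
Our operator encodes the rule, familiar from Tensor Programs~\cite{Yang}, that a matrix--vector product is a Gaussian term plus a response term. Infinite-dimensional convex problems are used to solve state-evolution equations in~\cite{MRSY,CCPV}. The latter paper treats smooth, strongly convex saddle updates with a Gaussian matrix, and announces a canonical infinite-dimensional representation. The two inequalities of Section~\ref{sec:value} are modeled on the two halves of the convex Gaussian min--max theorem~\cite{Gordon,TOH}.

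\paragraph{Adding a constraint.}
That a satisfied constraint leaves the optimum unchanged is the basis of sampling arguments for linear programs~\cite{Clarkson,CC}. We have not seen it combined with an approximate dual solution to locate the optimizer, as in Section~\ref{sec:onerow}.

\subsection{Organization and notation}

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof and states the recursion, and Section~\ref{sec:prelim} lists the tools. Section~\ref{sec:operator} constructs the limiting operator. Section~\ref{sec:limit} solves the limiting linear programs. Section~\ref{sec:closing} returns to finite $N$ and proves Theorem~\ref{thm:main}.

\paragraph{Notation.}
On both $\R^N$ and $\R^M$ we use the \emph{normalized} inner product $\ip xy=x^\top y/N$ and its norm $\|x\|$. For vectors, $x=y+\oP$ means $\|x-y\|\toP0$. Scalar functions act coordinatewise, a scalar also denotes a constant vector, and $\clip$ is the projection onto $[-1,1]$. Constants $C,c>0$ do not depend on $N$.

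\section{Technical overview}\label{sec:overview}

\subsection{A limiting linear program}

We construct a Hilbert space $\Col$ of random variables describing a typical column, a space $\Row$ describing a typical row, and a bounded operator $\cA=T+S^*$ from $\Col$ to $\Row$. Here $T$ and $S$ take values in Gaussian variables. Every $X\in\Col$ is represented by a vector $x\in\R^N$, and then $\cA X$ is represented by $Ax$. The term $TX$ describes the \emph{cavity field}, the product of a row with the version of $x$ computed without that row.

We run \IterLP\ with $\cA$ in place of $A$. Two applications of Cauchy--Schwarz show that the value of round $t$ is $\psi_t$. Their equality cases give the update formulas of the recursion.

\subsection{From approximate to exact optimizers}

Let $\tilde x$ and $\lambda$ represent the limiting primal and dual solutions. They are approximately feasible and optimal for the finite program. A bound on the exact multipliers shows that the duality gap between $\lambda$ and the exact vertex $x^{(t)}$ vanishes. So a typical row cannot be slack at $x^{(t)}$ and also have $\lambda_i>0$.

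Now add an independent row $a$. If $a^\top x^{(s)}>\kappa_s$ for all $s\le t$, the exact path is unchanged and the new row is slack. If moreover $a^\top\tilde x<\kappa_t$, the new row receives a positive approximate multiplier. By the central limit theorem, both happen with positive probability unless $x^{(1)},\dots,x^{(t)},\tilde x$ are nearly linearly dependent. The only possible dependence turns out to be $x^{(t)}\approx\tilde x$.

\subsection{The state-evolution recursion in full}\label{sec:recursion}

After $p$ rounds, the state consists of the law of a pair $(\bX,\bR)$ for a column and the law of a pair $(\bU,\bL)$ for a row. All four vectors lie in $\R^p$, with $\bX=(X_1,\dots,X_p)$ and so on. Let $F=\{|X_p|<1\}$; the values of $\bR$ off $F$ play no role. For $p=0$, the vectors are empty, terms involving them are omitted, and $X_0=U_0=0$.

In round $t=p+1$, let $G,G',V$ be independent standard Gaussians, independent of the state.
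\begin{enumerate}
\item \emph{Moments.} Set $Q=\E[\bX\bX^\top]$, $Q^\lambda=\alpha\E[\bL\bL^\top]$, and $\Gamma=\alpha\E[\bL\bU^\top]$.
\item \emph{Column value.} A candidate is a variable $Y$, possibly using extra randomness, with $|Y|\le1$ and $Y=X_p$ off $F$. Set
\[
\omega(Y)=\bigl(\E[Y^2\1_F],\ \E[\bX(Y-X_p)],\ \E[\bR(Y-X_p)]\bigr),
\qquad
\phi(\omega)=\sup_{\omega(Y)=\omega}\E[GY].
\]
\item \emph{Row cost.} For $\omega=(s,a,b)$, set $\rho_\omega^2=s-\E[X_p^2\1_F]-2a_p-a^\top Q^{-1}a$ and
\begin{gather*}
Z_\omega=U_p+(Q^{-1}a)^\top\bU+\bigl((Q^\lambda)^{-1}(b-\Gamma Q^{-1}a)\bigr)^\top\bL+\rho_\omega G',\\
d(\omega)^2=\alpha\min\bigl\{\E(\widetilde U-Z_\omega)^2:\ \widetilde U\ge\kappa_t,\ \alpha\E[\bL\widetilde U]=\alpha\E[\bL U_p]+b\bigr\}.
\end{gather*}
\item \emph{Value.} Let $\Omega$ be the set of $\omega$ for which $\rho_\omega^2\ge0$, the constraint sets in Steps~2 and~3 are nonempty, and $\phi(\omega)\ge d(\omega)$. Let $\Psi=\sqrt{\phi^2-d^2}$ and $\psi_t=\max_\Omega\Psi$. From now on, $\omega=(s,a,b)$ is the maximizer and $\gamma=d(\omega)/\psi_t$.
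\item \emph{Coefficients.} Let $(\tau,\eta_x,\eta_r)\in\R\times\R^p\times\R^p$ minimize
\begin{multline*}
\frac{\tau s}2-\eta_x^\top(\E[\bX X_p\1_F]+a)-\eta_r^\top(\E[\bR X_p\1_F]+b)\\
+\E\Bigl[\1_F\max_{|y|\le1}\bigl\{(G+\eta_x^\top\bX+\eta_r^\top\bR)y-\tfrac\tau2y^2\bigr\}\Bigr].
\end{multline*}
Choose $\eta_\lambda\in\R^p$ so that $U_t=\max\{\kappa_t,Z_\omega-\eta_\lambda^\top\bL\}$ satisfies the moment constraint of Step~3.
\item \emph{Update.} With $\widehat G=(V+\gamma G)/\sqrt{1+\gamma^2}$, set $X_t=X_p$ off $F$ and
\[
X_t=\clip\Bigl(\frac{\widehat G+\eta_x^\top\bX+\eta_r^\top\bR}\tau\Bigr)\ \text{ on }F,
\qquad
\Lambda_t=\frac{(\kappa_t-Z_\omega+\eta_\lambda^\top\bL)_+}{\psi_t}.
\]
Set $R_t=-V$ on $\{|X_t|<1\}$, and append $X_t,R_t,U_t,\Lambda_t$ to the state.
\end{enumerate}
The outputs are $q_t=\Pp(|X_t|<1)$, the law $\mu_t^{\rm col}$ of $(X_1,\dots,X_t)$, and the law $\mu_t^{\rm row}$ of $(U_1,\dots,U_t)$.

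This is Algorithm~2 of~\cite{ZL}. We write $\E[\,\cdot\,\1_F]$ where they condition on $F$ and multiply by $q_p$, and we write $\psi_t$ for their $V_t$. \emph{Well defined} means that $Q$ and $Q^\lambda$ are invertible, $\psi_t>0$, the maximizer exists and is unique, the coefficients exist with $\tau>0$, and the update does not depend on their choice.

\section{Preliminaries}\label{sec:prelim}

Assume from now on that $\E\xi^4<\infty$. We use the following facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P:norm} \emph{Operator norm}~\cite{YBK}. We have $\|A\|_{\rm op}\toP1+\sqrt\alpha$.
\item\label{P:clt} \emph{Lindeberg's central limit theorem.} Let $a$ be distributed as a row or a column of $A$, and fix $m$ and $C$. Uniformly over vectors $y^1,\dots,y^m$ with entries in $[-C,C]$, the law of $(a^\top y^r)_{r\le m}$ is within $o(1)$, in bounded Lipschitz distance, of the centered Gaussian law with covariance $(\ip{y^r}{y^s})_{r,s}$.
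\item\label{P:tail} \emph{Lower tail}~\cite{Maurer}. For independent $Y_j\ge0$ and $u>0$,
\[
\Pp\Bigl(\sum_j(Y_j-\E Y_j)\le-u\Bigr)\le\exp\Bigl(-\frac{u^2}{2\sum_j\E Y_j^2}\Bigr).
\]
\item\label{P:minimax} \emph{Minimax}~\cite{Sion}. Let $\cK$ and $\mathcal P$ be nonempty convex subsets of Hilbert spaces, with $\cK$ closed and bounded. If $L$ is affine and continuous in each variable, then $\max_{\cK}\inf_{\mathcal P}L=\inf_{\mathcal P}\max_{\cK}L$.
\end{enumerate}

\section{The limiting operator}\label{sec:operator}

\subsection{Construction}

Let $V_0,\dots,V_K,G_1,G_2,\dots$ be independent standard Gaussians, and let $\Col$ be their $L^2$ space, with $\ip X{X'}=\E[XX']$. The variable $V_0$ serves only as a source of extra randomness. Let $\Row$ be the $L^2$ space of another such sequence $H_1,H_2,\dots$, with $\ip\Lambda{\Lambda'}=\alpha\E[\Lambda\Lambda']$.

Choose orthonormal bases $(e_k)$ of $\Col$ and $(f_k)$ of $\Row$ of the form
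\[
e_k=e_k(V_0,\dots,V_K,G_1,\dots,G_{k-1}),\qquad f_k=f_k(H_1,\dots,H_k),
\]
where each function is bounded and has bounded first and second derivatives. To obtain them, list a countable dense family of such functions of finitely many variables and apply Gram--Schmidt. At step $k$, take the first function in the list that uses only the permitted variables and is not yet in the span.

Define bounded linear maps $T:\Col\to\Row$ and $S:\Row\to\Col$ by $Te_k=H_k$ and $Sf_k=G_k$, and set
\[
\cA=T+S^*,\qquad \cA^*=S+T^*.
\]
The variables $TX$ are jointly centered Gaussian with $\E[TX\,TX']=\ip X{X'}$. The variables $S\Lambda$ are jointly centered Gaussian with $\E[S\Lambda\,S\Lambda']=\ip\Lambda{\Lambda'}$, and they are independent of the $V_s$. Consequently, for a finite-dimensional subspace $E$ of the appropriate space,
\begin{equation}\label{eq:span}
\begin{aligned}
X\text{ is }\sigma(V_0,\dots,V_K,SE)\text{-measurable}&\ \Longrightarrow\ S^*X\in E,\\
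\Lambda\text{ is }\sigma(TE)\text{-measurable}&\ \Longrightarrow\ T^*\Lambda\in E.
\end{aligned}
\end{equation}
Indeed, if $\Lambda'\perp E$, then $S\Lambda'$ is centered and independent of $X$, so $\ip{\Lambda'}{S^*X}=0$. The second line is proved in the same way.

\subsection{Cavity fields}\label{sec:fields}

Let $v_0$ be one more independent standard Gaussian vector, and put $\bv_j=(v_{0,j},\dots,v_{K,j})$. Write $A^{-i}$ for $A$ with row $i$ set to zero, and $A^{[j]}$ for $A$ with column $j$ set to zero. For every matrix $A$, define recursively, in the order $e^1,h^1,f^1,g^1,e^2,\dots$,
\begin{equation}\label{eq:fields}
\begin{aligned}
e_j^k(A)&=e_k\bigl(\bv_j,g_j^{<k}(A)\bigr),&\qquad h_i^k(A)&=\sum_jA_{ij}\,e_j^k(A^{-i}),\\
f_i^k(A)&=f_k\bigl(h_i^{\le k}(A)\bigr),& g_j^k(A)&=\sum_iA_{ij}\,f_i^k(A^{[j]}).
\end{aligned}
\end{equation}
We omit the argument when it is the full random matrix. In the sum defining $h_i^k$, the coefficients of the $A_{ij}$ are bounded and independent of row $i$, and similarly for $g_j^k$.

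\begin{lemma}[Influence of entries]\label{lem:influence}
Let $A'$ be obtained from $A$ by setting a deterministic set of entries to zero. Let $A''$ be obtained from $A'$ by setting $n$ more fixed entries to zero, of which $n_i$ lie in row $i$ and $n^j$ in column $j$. Then
\[
\E|h_i^k(A')-h_i^k(A'')|^2\le C_k\Bigl(\frac{n_i}N+\frac n{N^2}\Bigr),
\qquad
\E|g_j^k(A')-g_j^k(A'')|^2\le C_k\Bigl(\frac{n^j}N+\frac n{N^2}\Bigr).
\]
The same bounds hold for $f_i^k$ and $e_j^k$, respectively.
\end{lemma}

\begin{proof}
We use induction in the order of the construction. The vector $e^1$ does not depend on the matrix, and the functions $e_k,f_k$ are Lipschitz. Given $\bv$ and the other rows, the difference of the two values of $h_i^k$ is a sum of independent centered terms. Its second moment is therefore at most
\[
\frac{Cn_i}N+\frac1N\sum_j\E\bigl|e_j^k(A'^{-i})-e_j^k(A''^{-i})\bigr|^2
\le\frac{Cn_i}N+\frac CN\sum_j\Bigl(\frac{n^j}N+\frac n{N^2}\Bigr).
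\]
Since $\sum_jn^j=n$, this is the claimed bound. Columns are treated in the same way.
\end{proof}

\begin{lemma}[Law of large numbers]\label{lem:lln}
For each $k$, the empirical laws of $(h_i^{\le k})_{i\le M}$ and of $(\bv_j,g_j^{\le k})_{j\le N}$ converge in $W_2$, in probability, to standard Gaussian laws.
\end{lemma}

\begin{proof}
Assume the column statement for $k-1$; for $k=1$ it is the law of large numbers for $\bv$. Then the Gram matrix of $e^1,\dots,e^k$ tends to the identity. Let $A'$ be $A$ with rows $1$ and $2$ set to zero. By Lemma~\ref{lem:influence}, the Gram matrix of the $e^l(A')$ also tends to the identity, and
\[
h_i^l=\sum_jA_{ij}e_j^l(A')+\oP\qquad(i=1,2,\ l\le k).
\]
By~\ref{P:clt}, the pair $(h_1^{\le k},h_2^{\le k})$ converges in law to two independent standard Gaussian vectors. The rows are exchangeable, so every empirical average of a bounded continuous function has the right limiting mean and vanishing variance. Since $\E(h_i^l)^4\le C$, the convergence holds in $W_2$.

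It follows that the Gram matrix of $f^1,\dots,f^k$ tends to the identity. The same argument for two columns, conditionally on $\bv$, gives the column statement for $k$.
\end{proof}

\begin{lemma}[Onsager correction]\label{lem:onsager}
For each $k$,
\begin{equation}\label{eq:onsager}
Ae^k=h^k+\sum_{l<k}\ip{G_l}{e_k}f^l+\oP,
\qquad
A^\top f^k=g^k+\sum_{l\le k}\ip{H_l}{f_k}e^l+\oP.
\end{equation}
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $\ip{G_l}{e_k}=\E\,\partial_le_k$ and $\ip{H_l}{f_k}=\alpha\E\,\partial_lf_k$, where $\partial_l$ is the derivative in $G_l$ or $H_l$. We prove the first relation. The second follows by exchanging rows and columns, the factor $\alpha$ coming from $\sum_iA_{ij}^2\to\alpha$.

By exchangeability, it suffices to show that one coordinate $i$ of the error tends to zero in $L^2$. Let $\bar e_j$ be the value of $e_j^k$ after the single entry $A_{ij}$ is set to zero, and put $w_j=\bar e_j-e_j^k(A^{-i})$. Then
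\[
(Ae^k)_i-h_i^k=\sum_jA_{ij}w_j+\sum_jA_{ij}(e_j^k-\bar e_j).
\]

\emph{The first sum.} For $j'\ne j$, let $w_{jj'}$ be $w_j$ minus its value at $A_{ij'}=0$. Neither $w_j$ nor $w_{jj'}$ depends on $A_{ij}$. Lemma~\ref{lem:influence} gives $\E w_j^2\le C/N$ and $\E w_{jj'}^2\le C/N^2$. Because the entries are independent and centered,
\[
\E[A_{ij}w_j\,A_{ij'}w_{j'}]=\E[A_{ij}w_{jj'}\,A_{ij'}w_{j'j}]\le C/N^3,
\]
where the last step is Cauchy--Schwarz. So the first sum has second moment $O(1/N)$.

\emph{The second sum.} Setting $A_{ij}$ to zero subtracts exactly $A_{ij}f_i^l(A^{[j]})$ from $g_j^l$. By Taylor's theorem, the sum equals
\[
\sum_{l<k}\sum_jA_{ij}^2\,\partial_le_k(\bv_j,g_j^{<k})\,f_i^l(A^{[j]})+O\Bigl(\sum_j|A_{ij}|^3\Bigr),
\]
and the remainder has mean $O(N^{-1/2})$. By Lemma~\ref{lem:influence} and Cauchy--Schwarz, replacing $f_i^l(A^{[j]})$ by $f_i^l$ and $g_j^{<k}$ by $g_j^{<k}(A^{-i})$ costs $O(N^{-1/2})$ in $L^1$. The derivatives are now independent of row $i$, so we may replace $A_{ij}^2$ by $1/N$ at the same cost. Their average tends to $\E\,\partial_le_k$ by Lemmas~\ref{lem:influence} and~\ref{lem:lln}.

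Thus the second sum differs from $\sum_{l<k}\ip{G_l}{e_k}f_i^l$ by $\oP$. The difference is bounded by $C(1+\sum_jA_{ij}^2)$, and $\sum_jA_{ij}^2\to1$ in $L^2$. Hence it also tends to zero in $L^2$.
\end{proof}

\subsection{Representing the limit in finite dimension}

Call $Y\in\Col$ \emph{simple} if it is a Lipschitz function of finitely many of the generating Gaussians. Let $Y^\sharp\in\R^N$ be the vector of values of this function at $(\bv_j,g_j^1,g_j^2,\dots)$. For simple $Y\in\Row$, define $Y^\sharp\in\R^M$ in the same way from $(h_i^1,h_i^2,\dots)$.

\begin{definition}\label{def:rep}
A sequence $x$ of vectors, each a function of $(A,\bv)$, \emph{represents} $X$, written $x\rep X$, if for every $\eps>0$ there is a simple $Y$ with $\|X-Y\|<\eps$ and, with high probability, $\|x-Y^\sharp\|<\eps$.
\end{definition}

\begin{proposition}[Passing to the limit]\label{prop:rep}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
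\item If $x^r\rep X^r$ for $r\le m$, all in $\Col$ or all in $\Row$, then the joint empirical law of the $x^r$ converges in $W_2$, in probability, to the law of $(X^1,\dots,X^m)$. Moreover, $\chi(x^1,\dots,x^m)\rep\chi(X^1,\dots,X^m)$ for every Lipschitz function $\chi$.
\item If $Y_k$ are simple and $Y_k\to X$, then $Y_{k(N)}^\sharp\rep X$ whenever $k(N)\to\infty$ slowly enough. In particular, every $X$ has a representative.
\item If $x\rep X\in\Col$, then $Ax\rep\cA X$. If $\lambda\rep\Lambda\in\Row$, then $A^\top\lambda\rep\cA^*\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the vectors $Y^\sharp$, part~(i) is Lemma~\ref{lem:lln}, and the triangle inequality extends it to all representatives. In particular, $\|Y_k^\sharp-Y_l^\sharp\|\toP\|Y_k-Y_l\|$ for fixed $k,l$, so a diagonal argument gives~(ii).

Since $G_l$ is independent of $e_k$ for $l\ge k$, we have $\cA e_k=H_k+\sum_{l<k}\ip{G_l}{e_k}f_l$. Likewise, $\cA^*f_k=G_k+\sum_{l\le k}\ip{H_l}{f_k}e_l$. Thus~\eqref{eq:onsager} is~(iii) for basis vectors. Linearity, density, and~\ref{P:norm} give the general case.
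\end{proof}

By~(i), inner products of representatives converge, and two representatives of the same variable differ by $\oP$. Also $v_t\rep V_t$.

\subsection{A uniform lower bound}

The next lemma will bound the multipliers. It concerns all vectors $\lambda$, including very sparse ones, so it does not follow from Proposition~\ref{prop:rep}.

\begin{lemma}\label{lem:coercive}
Let $W\in\Col$ be nonzero with $0\le W\le1$, and let $w\rep W$ with $0\le w\le1$. There is $c>0$ such that, with high probability,
\[
\ip1{|\lambda|}+\ip w{|A^\top\lambda|}\ge c\|\lambda\|\qquad\text{for all }\lambda\in\R^M.
\]
Consequently, $\ip1{|\Lambda|}+\ip W{|\cA^*\Lambda|}\ge c\|\Lambda\|$ for all $\Lambda\in\Row$.
\end{lemma}

\begin{proof}
\emph{Removing a few rows.} For $I\subset[M]$, let $A^{-I}$ be $A$ with the rows in $I$ set to zero. Use~\eqref{eq:onsager}, without its error terms, as a recursion for this matrix:
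\[
\hat h^k=A^{-I}\hat e^k-\sum_{l<k}\ip{G_l}{e_k}\hat f^l,
\qquad
\hat g^k=(A^{-I})^\top\hat f^k-\sum_{l\le k}\ip{H_l}{f_k}\hat e^l,
\]
with $\hat e^k=e_k(\bv,\hat g^{<k})$ and $\hat f^k=f_k(\hat h^{\le k})$. Induction on $k$ shows that
\[
\|\hat e^k-e^k\|+\|\1_{I^c}(\hat h^k-h^k)\|+\|\hat f^k-f^k\|+\|\hat g^k-g^k\|\le C_k\sqrt{|I|/N}+\oP,
\]
uniformly in $I$. Here we use~\eqref{eq:onsager} and~\ref{P:norm}, the Lipschitz property of $e_k$ and $f_k$, and the boundedness of $f_k$ on the rows in $I$.

Fix $\eps\in(0,1)$ and a finite combination $\sum_kc_ke_k$ within distance $\eps$ of $W$. Let $w^I$ be the coordinatewise projection of $\sum_kc_k\hat e^k$ onto $[0,1]$. Then $w^I$ is independent of the rows in $I$. If $\delta>0$ is small enough, then with high probability $\|w-w^I\|\le2\eps$ for all $I$ of size $m=\lfloor\delta N\rfloor$.

\emph{Sparse vectors.} Fix such an $I$ and a vector $\lambda$ supported on $I$ with $\|\lambda\|=1$. The variables $(A^\top\lambda)_j$ are independent of each other and of $w^I$. They have second moment $1$ and fourth moment at most $3+\E\xi^4$. By H\"older's inequality, their absolute values have mean at least $c_0=(3+\E\xi^4)^{-1/2}$. By~\ref{P:tail},
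\[
\Pp\bigl(\ip{w^I}{|A^\top\lambda|}<c_0\ip1{w^I}-\eps\bigr)\le e^{-\eps^2N/2}.
\]
Take a union bound over $I$ and over an $\eps$-net of each unit sphere. This involves at most $\binom Mm(3/\eps)^m\le e^{\eps^2N/4}$ pairs if $\delta$ is small. So with high probability, every $m$-sparse unit vector satisfies $\ip w{|A^\top\lambda|}\ge c_0\E W-C\eps$, where $C$ does not depend on $\eps$. Choose $\eps$ so that this is at least $c_1=c_0\E W/2$.

\emph{General vectors.} Let $\lambda'$ retain the $m$ largest entries of $\lambda$ in absolute value. The other entries are at most $\ip1{|\lambda|}/\delta$ in absolute value, so $\|\lambda-\lambda'\|\le\ip1{|\lambda|}/\sqrt\delta$. Hence
\[
c_1\|\lambda\|\le\ip w{|A^\top\lambda|}+(c_1+\|A\|_{\rm op})\ip1{|\lambda|}/\sqrt\delta.
\]
This proves the first claim. Applying it to a representative of $\Lambda$ gives the second.
\end{proof}

\section{The iterated LP in the limit}\label{sec:limit}

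We now run \IterLP\ with $\cA$ in place of $A$, starting from $X_0=0$. Given $X_{t-1}$, let $\cK_t$ be the set of $X\in\Col$ with $|X|\le1$ and $X=X_{t-1}$ on $\{|X_{t-1}|=1\}$. Define
\[
L_t(X,\Lambda)=\ip{V_t}X+\ip\Lambda{\cA X-\kappa_t},
\qquad
D_t(\Lambda)=\max_{X\in\cK_t}L_t(X,\Lambda).
\]
Given $(X_s,\Lambda_s)_{s\le t}$, put $U_s=\cA X_s$, $R_s=\cA^*\Lambda_s$, and
\[
\cG_t=\sigma(V_1,\dots,V_t,S\Lambda_1,\dots,S\Lambda_t),\qquad\cH_t=\sigma(TX_1,\dots,TX_t).
\]

\begin{proposition}[The limiting path]\label{prop:limit}
Under~\eqref{eq:feas}, there are $X_t\in\cK_t$ and $\Lambda_t\ge0$ such that, for each $t\le K$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The recursion is well defined through round $t$, and its state is given by the laws of $(X_s,R_s)_{s\le t}$ and $(U_s,\Lambda_s)_{s\le t}$.
\item $U_t\ge\kappa_t$ and $\ip{V_t}{X_t}=D_t(\Lambda_t)=\psi_t>0$.
\item $X_t$ is $\cG_t$-measurable, and $\Lambda_t=\ell_t(TX_1,\dots,TX_t)$ for a Lipschitz function $\ell_t\ge0$ with
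\[
\ell_t(z)=(\kappa_t-z_t)_+/\psi_t\qquad\text{whenever }z_s\ge\kappa_s\text{ for all }s<t.
\]
\item $\Lambda_1,\dots,\Lambda_t$ are linearly independent, and so are the restrictions of $X_1,\dots,X_t$ to $\{|X_t|=1\}$.
\item $q_t=\alpha\Pp(U_t=\kappa_t)>0$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Assume the statement through round $p=t-1$, and drop the subscript $t$ from $V,\kappa,\cK,L,D$. Let $E_x$ and $E_\lambda$ be the spans of $X_1,\dots,X_p$ and of $\Lambda_1,\dots,\Lambda_p$, with orthogonal projections $P$ and $\Pi$. Write $X^\perp=X-PX$ and $\Lambda^\perp=\Lambda-\Pi\Lambda$.

By~(d), $Q$ and $Q^\lambda$ are invertible. By~(c) and~\eqref{eq:span},
\begin{equation}\label{eq:closed}
S^*E_x\subset E_\lambda,\qquad T^*E_\lambda\subset E_x.
\end{equation}
Hence $(\bX,\bR)$ is $\cG_p$-measurable and $(\bU,\bL)$ is $\cH_p$-measurable. For any $X$ and $\Lambda$, the Gaussian $TX^\perp$ is independent of $\cH_p$, and $V$, $S\Lambda^\perp$, $\cG_p$ are mutually independent.

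\subsection{Decomposing the row margins}

\begin{lemma}\label{lem:decomp}
For $X\in\cK$ and $\omega=\omega(X)$, we have $\|X^\perp\|^2=\rho_\omega^2$ and
\[
\cA X=Z(X)+J(X),\qquad J(X)=(I-\Pi)S^*X,
\]
where $Z(X)$ is the variable $Z_\omega$ of the recursion with $TX^\perp$ in place of $\rho_\omega G'$. Moreover,
\begin{equation}\label{eq:cost}
d(\omega)=\min\bigl\{\|\widetilde U-Z(X)\|:\ \widetilde U\in\Row,\ \widetilde U\ge\kappa,\ \widetilde U-Z(X)\perp E_\lambda\bigr\},
\end{equation}
and this constraint set is nonempty exactly when that of Step~3 is.
\end{lemma}

\begin{proof}
We have $TX^\perp\perp E_\lambda$ by independence, and $S^*PX\in E_\lambda$ by~\eqref{eq:closed}. Therefore
\[
\cA X=\bigl(\cA PX+\Pi\cA X^\perp+TX^\perp\bigr)+J(X).
\]
Write $\omega=(s,a,b)$. Then $PX=X_p+(Q^{-1}a)^\top\bX$, so $\|X^\perp\|^2=\|X-X_p\|^2-a^\top Q^{-1}a=\rho_\omega^2$. The inner products of $\cA X^\perp$ with $\Lambda_1,\dots,\Lambda_p$ form the vector $\E[\bR X^\perp]=b-\Gamma Q^{-1}a$. So the bracket is $Z(X)$.

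Since $J(X)\perp E_\lambda$, we get $\alpha\E[\bL Z(X)]=\E[\bR X]=\alpha\E[\bL U_p]+b$. The moment constraint of Step~3 thus says that $\widetilde U-Z(X)\perp E_\lambda$. Finally, replacing $\widetilde U$ by its conditional expectation given $(\bU,\bL,Z(X))$ preserves the constraints and does not increase the distance. So the minimum depends only on the law of this triple.
\end{proof}

\subsection{The value}\label{sec:value}

Fix $\omega\in\Omega$ and $\Lambda\ge0$, and set
\[
\gamma=\|\Lambda^\perp\|,\qquad\widehat G=\frac{V+S\Lambda^\perp}{\sqrt{1+\gamma^2}}.
\]
Then $\widehat G$ is a standard Gaussian independent of $\cG_p$. The supremum defining $\phi(\omega)$ is attained. Indeed, conditionally on $F$, the couplings of $(\bX,\bR,G)$ with a $[-1,1]$-valued variable form a weakly compact set, on which the relevant moments are continuous. Using $V_0$ for the extra randomness, we obtain $X\in\cK$ with $\omega(X)=\omega$ and $\ip{\widehat G}X=\phi(\omega)$.

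Let $Z=Z(X)$, and let $\widetilde U$ attain the minimum in~\eqref{eq:cost}. Since $\ip\Lambda{J(X)}=\ip{S\Lambda^\perp}X$,
\begin{equation}\label{eq:chain}
\begin{aligned}
D(\Lambda)\ge L(X,\Lambda)&=\ip{V+S\Lambda^\perp}X+\ip\Lambda{\widetilde U-\kappa}-\ip{\Lambda^\perp}{\widetilde U-Z}\\
&\ge\sqrt{1+\gamma^2}\,\phi(\omega)-\gamma d(\omega)\ \ge\ \Psi(\omega).
\end{aligned}
\end{equation}
The last step is Cauchy--Schwarz for the vectors $(1,\gamma)$ and $(\Psi,d)$.

\begin{lemma}\label{lem:value}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are $X^\circ\in\cK$ and $\Delta>0$ with $\cA X^\circ\ge\kappa+\Delta$ and $\Pp(|X^\circ|<1)>0$.
\item $\min_{\Lambda\ge0}D(\Lambda)=\max_\Omega\Psi>0$, and both extrema are attained.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{P:minimax}, if $\inf_{\Lambda\ge0}D$ is finite, then it equals the maximum of $\ip VX$ over $X\in\cK$ with $\cA X\ge\kappa$. In particular, such an $X$ exists.

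(i) For $p\ge1$, take $X^\circ=X_p$. For $p=0$, condition~\eqref{eq:feas} says that $\phi(\omega)>d(\omega)$ for some $\omega=\rho^2$. By continuity, this remains true at some margin $\kappa'>\kappa_1$. Then~\eqref{eq:chain}, applied at margin $\kappa'$, shows that some $X\in\cK$ satisfies $\cA X\ge\kappa'$. Take $X^\circ=\theta X$ with $\theta<1$ close to $1$.

(ii) Put $W=1-|X^\circ|$. Testing with $X^\circ+W\operatorname{sign}(V+\cA^*\Lambda)\in\cK$ gives, for $\Lambda\ge0$,
\begin{equation}\label{eq:anchor}
D(\Lambda)\ge\ip V{X^\circ}+\ip\Lambda{\cA X^\circ-\kappa}+\ip W{|V+\cA^*\Lambda|}.
\end{equation}
By Lemma~\ref{lem:coercive}, the right side is at least $c\|\Lambda\|-2$. As $D$ is convex and continuous, it attains its minimum over $\Lambda\ge0$.

This minimum is positive. For $p=0$, this follows from~\eqref{eq:chain} and~\eqref{eq:feas}. For $p\ge1$, the first term in~\eqref{eq:anchor} vanishes. The second is positive unless $\Lambda=0$, and in that case the third is positive.

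Let $X\in\cK$ satisfy $\cA X\ge\kappa$ and $\ip VX=\min D$, and put $\omega=\omega(X)$ and $J=J(X)$. Taking $\widetilde U=\cA X$ in~\eqref{eq:cost} gives $d(\omega)\le\|J\|$. The Gaussian $\ip VXV+SJ$ is independent of $\cG_p$. Its variance and its inner product with $X$ both equal $\ip VX^2+\|J\|^2$. By the definition of $\phi$,
\[
\phi(\omega)^2\ge\ip VX^2+\|J\|^2\ge\ip VX^2+d(\omega)^2.
\]
So $\omega\in\Omega$ and $\Psi(\omega)\ge\min D$. The reverse bound, for all of $\Omega$, is~\eqref{eq:chain}.
\end{proof}

\subsection{The optimizer}

Let $\Lambda$ minimize $D$, let $\omega$ be any maximizer of $\Psi$, and write $\psi=\psi_t$. Take $X,Z,\widetilde U$ as in~\eqref{eq:chain}. Every inequality there is now an equality. Thus $X$ maximizes $L(\cdot,\Lambda)$ on $\cK$, and
\begin{equation}\label{eq:equality}
\Lambda(\widetilde U-\kappa)=0,\qquad d(\omega)=\gamma\psi,\qquad\phi(\omega)=\psi\sqrt{1+\gamma^2},\qquad\widetilde U-Z=\psi\Lambda^\perp.
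\end{equation}
We show that $X_t=X$ and $\Lambda_t=\Lambda$ have the required properties.

\paragraph{Row update.}
Write $\psi\Pi\Lambda=\eta_\lambda^\top\bL$, so that $\widetilde U-\psi\Lambda=Z-\eta_\lambda^\top\bL$. Since $\widetilde U\ge\kappa$, $\Lambda\ge0$, and $\Lambda(\widetilde U-\kappa)=0$,
\begin{equation}\label{eq:row}
\widetilde U=\max\{\kappa,Z-\eta_\lambda^\top\bL\},\qquad\Lambda=(\kappa-Z+\eta_\lambda^\top\bL)_+/\psi.
\end{equation}
We have $X^\perp\ne0$, because $\ip{\widehat G}X>0$ and $\widehat G\perp E_x$. So $Z$ is a nondegenerate Gaussian given $\cH_p$. It follows that $\Lambda\notin E_\lambda$, that is, $\gamma>0$, and that $\Pp(\Lambda>0)=\Pp(\widetilde U=\kappa)>0$.

\paragraph{Column update.}
By~\eqref{eq:row} and~\eqref{eq:span}, $T^*\Lambda\in E_x+\R X$. Integration by parts in $TX^\perp$ gives $\ip{T^*\Lambda}{X^\perp}=-\beta\|X^\perp\|^2$, where $\beta=\alpha\Pp(\Lambda>0)/\psi>0$. Hence
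\begin{equation}\label{eq:response}
T^*\Lambda+\beta X\in E_x.
\end{equation}
Now $\cA^*\Lambda=S\Lambda^\perp+\cA^*\Pi\Lambda-T^*\Pi\Lambda+T^*\Lambda$. By~\eqref{eq:closed} and~\eqref{eq:response}, there are $\eta_x,\eta_r\in\R^p$ with
\[
V+\cA^*\Lambda=\sqrt{1+\gamma^2}\,(\Xi-\tau X),
\qquad
\Xi=\widehat G+\eta_x^\top\bX+\eta_r^\top\bR,
\qquad
\tau=\frac\beta{\sqrt{1+\gamma^2}}.
\]
Since $X$ maximizes $L(\cdot,\Lambda)$, on $F$ it equals the sign of $\Xi-\tau X$ wherever this is nonzero. This means that
\begin{equation}\label{eq:col}
X=\clip(\Xi/\tau)\ \text{ on }F,\qquad\cA^*\Lambda=-V\ \text{ on }\{|X|<1\}.
\end{equation}

\paragraph{Proof of (b) and (c).}
By~\eqref{eq:col}, $X$ is measurable with respect to $\cG_p$ and $\widehat G$, hence $\cG_t$-measurable. So $J(X)$ is a multiple of $\Lambda^\perp$ by~\eqref{eq:span}. Regressing $S\Lambda^\perp$ on $\widehat G$ gives
\[
\ip{J(X)}{\Lambda^\perp}=\ip X{S\Lambda^\perp}=\frac{\gamma^2\phi(\omega)}{\sqrt{1+\gamma^2}}=\gamma^2\psi.
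\]
Therefore $J(X)=\psi\Lambda^\perp$, and $\cA X=\widetilde U$ by~\eqref{eq:equality}. It follows that $\ip VX=L(X,\Lambda)=\psi$, which proves~(b).

The identity $J(X)=\psi\Lambda^\perp$ also gives $\widetilde U-\psi\Lambda=TX+\sum_{s<t}c_s\Lambda_s$ for some constants $c_s$. As in~\eqref{eq:row}, we get $\Lambda=\ell_t(TX_1,\dots,TX_t)$ with
\[
\ell_t(z)=\Bigl(\kappa_t-z_t-\sum_{s<t}c_s\ell_s(z)\Bigr)_+\Big/\psi_t.
\]
If $z_s\ge\kappa_s$ for all $s<t$, then all the earlier $\ell_s(z)$ vanish. This proves~(c).

\paragraph{Proof of (d) and (e).}
We have seen that $\Lambda\notin E_\lambda$. On $F$ and given $\cG_p$, the variable $X$ takes each of the values $\pm1$ with positive probability. So a combination of $X_1,\dots,X_t$ that vanishes on $\{|X|=1\}$ does not involve $X_t$, and it is trivial by~(d) for round $p$. This proves~(d).

Integration by parts in~\eqref{eq:col} gives $\phi(\omega)=\Pp(|X|<1)/\tau$. Hence $\Pp(|X|<1)=\beta\psi=\alpha\Pp(\widetilde U=\kappa)$, which is~(e).

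\paragraph{Proof of (a).}
Suppose that two maximizers of $\Psi$ produce $X$ and $X'$ from the same $\Lambda$. By~\eqref{eq:response}, $X-X'\in E_x$. This difference vanishes off $F$, so it is zero by~(d). Thus the maximizer is unique.

Next consider Step~5, with $G$ realized as $\widehat G$. Let $(\tau',\eta_x',\eta_r')$ be any coefficients, and let $\Xi'$ be the corresponding field. Since $\omega(X)=\omega$, the objective of Step~5 equals
\[
\phi(\omega)+\E\Bigl[\1_F\Bigl(\max_{|y|\le1}\bigl\{\Xi'y-\tfrac{\tau'}2y^2\bigr\}-\bigl(\Xi'X-\tfrac{\tau'}2X^2\bigr)\Bigr)\Bigr].
\]
The expectation is nonnegative, and it vanishes for our coefficients by~\eqref{eq:col}. So they minimize the objective. Any other minimizer satisfies $\Xi'=\tau'X=(\tau'/\tau)\Xi$ on $\{|X|<1\}$. On $F$ and given $\cG_p$, this event is an interval of values of $\widehat G$. Hence $\tau'=\tau$, and $\Xi'=\Xi$ on $F$.

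Our $\eta_\lambda$ satisfies the moment constraint by~\eqref{eq:row}. If $\eta'$ does too, put $U'=\max\{\kappa,Z-\eta'^\top\bL\}$. For every $U''$ in the constraint set of~\eqref{eq:cost},
\[
\ip{U'-Z}{U''-U'}=\ip{U'-Z+\eta'^\top\bL}{U''-U'}\ge0.
\]
So $U'$ is the nearest point $\widetilde U$. As $\Pp(\widetilde U>\kappa\mid\cH_p)>0$, this forces $\eta'^\top\bL=\eta_\lambda^\top\bL$.

Finally, \eqref{eq:equality}, \eqref{eq:row}, and~\eqref{eq:col} are the updates of Step~6, with $G=S\Lambda^\perp/\gamma$ and $\rho_\omega G'=TX^\perp$. This completes the proof of Proposition~\ref{prop:limit}.\qed

\section{Closing the recursion}\label{sec:closing}

Let $(X_t,\Lambda_t)$ be the limiting path of Proposition~\ref{prop:limit}.

\begin{proposition}\label{prop:finite}
For every sequence $M=M(N)$ with $M/N\to\alpha$ and every $t\le K$, round $t$ is feasible with high probability, and
\[
x^{(t)}\rep X_t,\qquad\1_{F_t}\rep\1_{\{|X_t|<1\}}.
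\]
\end{proposition}

Assume this through round $p=t-1$; the two relations are trivial in round $0$. Every $Y\in\cK_t$ then has a representative in $\cK_t^N$, namely $\1_{F_p}\clip(y)+\1_{B_p}x^{(p)}$ for any $y\rep Y$. Fix such a representative $\tilde x$ of $X_t$.

\subsection{Feasibility and the duality gap}

\begin{lemma}\label{lem:gap}
Round $t$ is feasible with high probability, and $\ip{v_t}{x^{(t)}}\toP\psi_t$. Moreover, $\ip\lambda{Ax^{(t)}-\kappa_t}\toP0$ for every nonnegative $\lambda\rep\Lambda_t$.
\end{lemma}

\begin{proof}
The dual function of the finite program is
\begin{align*}
D^N(\lambda)&=\max_{x\in\cK_t^N}\bigl\{\ip{v_t}x+\ip\lambda{Ax-\kappa_t}\bigr\}\\
&=\ip{\1_{F_p}}{|v_t+A^\top\lambda|}+\ip{\1_{B_p}x^{(p)}}{v_t+A^\top\lambda}-\kappa_t\ip1\lambda.
\end{align*}
Let $x^\circ\in\cK_t^N$ represent the point $X^\circ$ of Lemma~\ref{lem:value}, so that $\|(\kappa_t+\Delta-Ax^\circ)_+\|\toP0$. Inequality~\eqref{eq:anchor} holds for $D^N$ and $x^\circ$ by the same test. Together with Lemma~\ref{lem:coercive}, it gives, with high probability,
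\[
D^N(\lambda)\ge c\|\lambda\|-3\qquad\text{for all }\lambda\ge0.
\]
By linear programming duality, the program is feasible and its value is $D^N(\lambda^*)$ for a minimizer $\lambda^*\ge0$. Since $D^N(\lambda^*)\le D^N(0)\le\|v_t\|$, we have $\|\lambda^*\|\le C$ with high probability. Testing with $\tilde x$ and using Proposition~\ref{prop:limit}(b),
\[
\ip{v_t}{x^{(t)}}=D^N(\lambda^*)\ge\ip{v_t}{\tilde x}-\|\lambda^*\|\,\|(\kappa_t-A\tilde x)_+\|=\psi_t-\oP.
\]
On the other hand, for nonnegative $\lambda\rep\Lambda_t$, Proposition~\ref{prop:rep} gives
\[
\ip{v_t}{x^{(t)}}+\ip\lambda{Ax^{(t)}-\kappa_t}\le D^N(\lambda)\toP D_t(\Lambda_t)=\psi_t.
\]
The second term on the left is nonnegative on the feasibility event, so both limits follow.
\end{proof}

\subsection{Adding one constraint}\label{sec:onerow}

Let $A^+$ be $A$ with an additional independent row $a^\top$, and keep the same objectives.

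\begin{lemma}\label{lem:onerow}
For every $\eps>0$,
\[
\Pp\bigl(a^\top x^{(s)}>\kappa_s+\eps\text{ for all }s\le t,\quad a^\top\tilde x<\kappa_t-\eps\bigr)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The induction hypothesis covers $M+1$ rows, so Lemma~\ref{lem:gap} applies to $A^+$. Let $x^+$ be the round-$t$ optimizer for $A^+$. For $s\le t$, put
\[
y^s=\sum_{l\le k}\ip{X_s}{e_l}\,e^l(A),\qquad z^s=\sum_{l\le k}\ip{X_s}{e_l}\,h^l(A^+).
\]
Let $k=k(N)\to\infty$ so slowly that $y^s\rep X_s$ for the matrix $A$ and $z^s\rep TX_s$ for the matrix $A^+$. A zero row does not affect the vectors $e^l$, so by~\eqref{eq:fields} the last coordinate of $z^s$ is exactly $a^\top y^s$.

By Proposition~\ref{prop:limit}(c), $\lambda=\ell_t(z^1,\dots,z^t)$ is a nonnegative representative of $\Lambda_t$. By Lemma~\ref{lem:gap}, the average over $i\le M+1$ of $\min\{1,\lambda_i(A^+x^+-\kappa_t)_{i,+}\}$ tends to zero in probability, hence in mean. These terms are exchangeable, so the last one tends to zero:
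\begin{equation}\label{eq:lastrow}
\ell_t(a^\top y^1,\dots,a^\top y^t)\,(a^\top x^+-\kappa_t)_+\toP0.
\end{equation}
Since $a$ is independent of $(A,\bv)$, we also have $a^\top y^s=a^\top x^{(s)}+\oP$ for $s<t$, and $a^\top y^t=a^\top\tilde x+\oP$.

Consider the event in the statement, up to a set of vanishing probability. By Proposition~\ref{prop:limit}(c), the first factor in~\eqref{eq:lastrow} is at least $\eps/(2\psi_t)$. Also, each unique optimizer $x^{(s)}$ satisfies the added constraint. By induction on $s$, the algorithm follows the same path for $A^+$ as for $A$. So $x^+=x^{(t)}$, and the second factor exceeds $\eps$. By~\eqref{eq:lastrow}, the event has vanishing probability.
\end{proof}

\begin{lemma}\label{lem:vertex}
We have $x^{(t)}=\tilde x+\oP$, and hence $x^{(t)}\rep X_t$.
\end{lemma}

\begin{proof}
Let $\Sigma_N$ be the Gram matrix of $x^{(1)},\dots,x^{(t)},\tilde x$. Its entries are bounded by $1$. Let $\Sigma$ be any subsequential limit in law. By~\ref{P:clt}, along this subsequence the vector $(a^\top x^{(1)},\dots,a^\top x^{(t)},a^\top\tilde x)$ converges in law to the corresponding mixture of $N(0,\Sigma)$. By Lemma~\ref{lem:onerow} and the portmanteau theorem, this mixture gives no mass to a nonempty open set. So $\Sigma$ is almost surely singular, and $\det\Sigma_N\toP0$.

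The Gram matrix of $x^{(1)},\dots,x^{(p)},\tilde x$ converges to that of $X_1,\dots,X_t$, which is invertible by Proposition~\ref{prop:limit}(d). Therefore
\[
x^{(t)}=c_t\tilde x+\sum_{s\le p}c_sx^{(s)}+\oP,
\]
with random coefficients that are bounded in probability.

Take the inner product with $v_t$. Both $\ip{v_t}{x^{(t)}}$ and $\ip{v_t}{\tilde x}$ tend to $\psi_t>0$, while $\ip{v_t}{x^{(s)}}\toP0$ for $s\le p$. Hence $c_t\toP1$. Next restrict to $B_p$, where $x^{(t)}=\tilde x$. This gives $\sum_{s\le p}c_s\1_{B_p}x^{(s)}=\oP$. The Gram matrix of the vectors $\1_{B_p}x^{(s)}$ has an invertible limit, again by Proposition~\ref{prop:limit}(d). Hence $c_s\toP0$ for $s\le p$.
\end{proof}

\subsection{Exact freezing and induction over rounds}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
It remains to treat $F_t$. At the vertex $x^{(t)}$, at least $|F_p|$ constraints of the program on $\R^{F_p}$ are tight. Exactly $|F_p|-|F_t|$ of them are cube constraints, so at least $|F_t|$ rows are tight. Since $x^{(t)}\rep X_t$ and $u^{(t)}\rep U_t$, the portmanteau theorem gives
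\[
q_t-\oP\le\frac{|F_t|}N\le\frac{\#\{i:u_i^{(t)}=\kappa_t\}}N\le\alpha\Pp(U_t=\kappa_t)+\oP.
\]
By Proposition~\ref{prop:limit}(e), $|F_t|/N\toP q_t$.

Let $\chi_m(y)=\min\{1,m(1-|y|)\}$ for $y\in[-1,1]$. Then $\chi_m(x^{(t)})\rep\chi_m(X_t)$ and $0\le\chi_m(x^{(t)})\le\1_{F_t}$, so
\[
\|\1_{F_t}-\chi_m(x^{(t)})\|^2\le\frac{|F_t|}N-\ip1{\chi_m(x^{(t)})}\toP q_t-\E\chi_m(X_t).
\]
As $m\to\infty$, the right side tends to zero and $\chi_m(X_t)\to\1_{\{|X_t|<1\}}$ in $\Col$. By Definition~\ref{def:rep}, $\1_{F_t}\rep\1_{\{|X_t|<1\}}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit}(a), the recursion is well defined, and $\mu_t^{\rm col}$ and $\mu_t^{\rm row}$ are the laws of $(X_1,\dots,X_t)$ and $(U_1,\dots,U_t)$. Proposition~\ref{prop:finite} gives feasibility, the limit of $|B_t|/N$, and $x^{(s)}\rep X_s$ for all $s\le K$. Then $u^{(s)}\rep U_s$ by Proposition~\ref{prop:rep}(iii), and Proposition~\ref{prop:rep}(i) gives the two Wasserstein limits. The value converges by Lemma~\ref{lem:gap}.
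\end{proof}

\section*{AI disclosure}

This paper was written by Claude, an AI model made by Anthropic. Its proofs have not been refereed or formally verified.

\begin{thebibliography}{99}\small
\bibitem{AVZ} P.~Abdalla, R.~Vershynin, and G.~Zou. Feasibility correction in linear programs. arXiv:2609.36192, 2026.
\bibitem{BHX} Z.~Bao, Q.~Han, and X.~Xu. A leave-one-out approach to approximate message passing. arXiv:2312.05911, 2023.
\bibitem{BLM} M.~Bayati, M.~Lelarge, and A.~Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{BM} M.~Bayati and A.~Montanari. The LASSO risk for Gaussian matrices. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{CC} G.~Calafiore and M.~C. Campi. Uncertain convex programs: randomized solutions and confidence levels. \emph{Math. Program.} 102, 2005.
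\bibitem{CCPV} M.~Celentano, C.~Cheng, A.~Pananjady, and K.~A. Verchand. State evolution beyond first-order methods I: Rigorous predictions and finite-sample guarantees. arXiv:2507.19611, 2025.
\bibitem{CL} W.-K. Chen and W.-K. Lam. Universality of approximate message passing algorithms. \emph{Electron. J. Probab.} 26, 2021.
\bibitem{CT} W.-K. Chen and S.~Tang. On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization. \emph{Comm. Math. Phys.} 386, 2021. arXiv:2011.00495.
\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.
\bibitem{DK} R.~Dwivedi and T.~Kim. Universality of approximate message passing under a fourth-moment tail condition. arXiv:2610.28971, 2026.
\bibitem{Gordon} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
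\bibitem{KM} W.~Krauth and M.~M\'ezard. Storage capacity of memory networks with binary couplings. \emph{J. Physique} 50, 1989.
\bibitem{LSZ} S.~Li, T.~Schramm, and K.~Zhou. Discrepancy algorithms for the binary perceptron. In \emph{STOC}, 2025.
\bibitem{Maurer} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.} 4, 2003.
\bibitem{MRSY} A.~Montanari, F.~Ruan, Y.~Sohn, and J.~Yan. The generalization error of max-margin linear classifiers: Benign overfitting and high dimensional asymptotics in the overparametrized regime. \emph{Ann. Statist.} 53, 2025.
\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.
\bibitem{TOH} C.~Thrampoulidis, S.~Oymak, and B.~Hassibi. Regularized linear regression: A precise analysis of the estimation error. In \emph{COLT}, 2015.
\bibitem{Yang} G.~Yang. Tensor programs III: Neural matrix laws. arXiv:2009.10685, 2020.
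\bibitem{YBK} Y.~Q. Yin, Z.~D. Bai, and P.~R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78, 1988.
\bibitem{ZL} J.~Zhang and S.~Li. State evolution and universality of iterated linear programs for the binary perceptron. arXiv:2611.04294, 2026.
\end{thebibliography}

\end{document}
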